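\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{Unbounded energies of nef classes on fibrations over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
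Let $X\to C$ be a fibration of a complex projective manifold over a curve, and let $L$ be a relatively ample class. The fibrewise positive metrics on $L$ carry an energy that generalizes Donaldson's functional. S.-W.~Zhang conjectured that this energy is bounded below when $L$ is a nef $\bQ$-line bundle.

We show that the statement is false for nef $\bR$-line bundles in every dimension at least two. Moreover, boundedness of the energy is not invariant under $\operatorname{Aut}(\bC/\overline{\bQ})$, so no algebraic stability condition characterizes it. Our classes have coefficients in $\bQ(\sqrt5)$, and we do not decide the conjecture for rational coefficients. We do show that it cannot hold locally uniformly in $L$, and that it implies a form of openness of nefness.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $V$ be a vector bundle of degree zero on a smooth complex projective curve $C$. Donaldson's functional on the Hermitian metrics of $V$ is bounded below exactly when $V$ is semistable (cf.~\cite{Don}), that is, when the line bundle $\cO(1)$ on $\PP(V)$ is nef. An analytic property of $V$ is thus decided by an algebraic one.

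The functional has a nonlinear version, in which $\PP(V)\to C$ is replaced by an arbitrary fibration $X\to C$ and $\cO(1)$ by a relatively ample class $L$. It has been studied by Feng--Liu--Wan \cite{FLW} and, in connection with arithmetic intersection numbers, by Zhang \cite{Zhang}; see also Finski \cite{Finski} for its critical point equation. Zhang proves a height inequality and deduces from it that, for a nef $\bQ$-line bundle defined over a finitely generated field, the energy is bounded below at almost every complex embedding of that field. He conjectures that this holds at every embedding.

The energy depends only on a form representing $c_1(L)$, so it is defined for real classes as well. In this note we settle the boundedness question for real classes in the negative. Exceptional embeddings exist, and so the algebraic criterion for vector bundles has no analogue in this setting.

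\subsection{An example}

All of our counterexamples are built from one family of rational surfaces.

\begin{example}\label{ex:main}
For $u\in\bC^*$, the map $\gamma_u(z)=[z:z^2:z^3-u]$ parametrizes a nodal plane cubic, with $z=0$ and $z=\infty$ going to the node. Given a general point
\[
\chi=(u,t_1,\dots,t_{10})\in(\bC^*)^{11},
\]
let $X_\chi$ be the blow-up of $\PP^2$ at the ten points $p_i=\gamma_u(t_i)$. Projection from $p_1$ gives a conic bundle $f\colon X_\chi\to\PP^1$. Write $e_0$ for the class of a line and $e_i$ for the exceptional classes. Put $\rho=(3+\sqrt5)/2$ and
\[
\ell=(1+5\rho)e_0-e_1-(1+\rho)(e_2+e_3)-\rho e_4-2\rho(e_5+\dots+e_{10}).
\]
This class is $f$-ample and $\ell^2=0$. It is nef when the coordinates of $\chi$ are algebraically independent.

Now let $\chi$ vary in the compact torus $\TT=(S^1)^{11}$. We will see that the energy of $(X_\chi,\ell)$ is bounded below on a set of full measure, and unbounded below on a dense $G_\delta$ set.
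\end{example}

\subsection{Definition of the energy}

By a \emph{fibration} we mean a surjective morphism $f\colon X\to C$ from a connected complex projective manifold of dimension $d\geqslant2$ to a smooth projective curve. Fix a K\"ahler form $\omega_C$ on $C$ and put $\eta=f^*\omega_C$. An $\bR$-line bundle $L$ on $X$ is $f$-ample if and only if $c_1(L)+t[\eta]$ is a K\"ahler class for all large $t$.

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Let $\theta$ be a smooth closed real $(1,1)$-form representing $c_1(L)$. For a smooth real function $\varphi$ put $\theta_\varphi=\theta+dd^c\varphi$ and
\[
E_\theta(\varphi)=\frac1{d+1}\sum_{j=0}^d\int_X\varphi\,\theta_\varphi^j\wedge\theta^{d-j}.
\]
The differential of $E_\theta$ at $\varphi$ is the signed measure $\theta_\varphi^d$. On the set of functions with $\theta_\varphi>0$, the functional $E_\theta$ is increasing and concave.

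\begin{definition}
Let $L$ be $f$-ample, and let $\mu$ be a smooth positive volume form on $X$ of mass one. Let $\cH_\theta$ be the set of smooth functions $\varphi$ such that $\theta_\varphi+t\eta>0$ for some $t>0$. The \emph{energy} of $\varphi\in\cH_\theta$ is
\[
\Psi_\theta(\varphi)=(d+1)\Big(L^d\int_X\varphi\,\mu-E_\theta(\varphi)\Big).
\]
We put $m(\theta)=\inf_{\cH_\theta}\Psi_\theta$, and we say that $L$ has \emph{energy bounded below} if $m(\theta)>-\infty$.
\end{definition}

A function lies in $\cH_\theta$ exactly when $\theta_\varphi$ is positive on $\ker df$ at every point. When $\mu$ is the normalized volume form of a polarization, $\Psi_\theta$ is the local energy of \cite{Zhang}.

Changing $\theta$ changes the energy by an additive constant. Our statements hold for every choice of $\mu$. We say that $L$ has a \emph{continuous semipositive metric} if $\theta+dd^cv\geqslant0$ as a current for some continuous function $v$.

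\subsection{Conjectures and results}

The complex case of Zhang's boundedness conjecture reads as follows.

\begin{conjecture}[\cite{Zhang}]\label{conj}
If $f\colon X\to C$ is a fibration and $L$ is a nef and $f$-ample $\bQ$-line bundle, then $L$ has energy bounded below.
\end{conjecture}

We first place boundedness between two familiar kinds of positivity.

\begin{thmx}\label{thmA}
Let $f\colon X\to C$ be a fibration and let $L$ be an $f$-ample $\bR$-line bundle.
\begin{enumerate}
\item If $L$ has a continuous semipositive metric, then $L$ has energy bounded below.
\item If $L$ has energy bounded below, then $L$ is nef.
\end{enumerate}
\end{thmx}

Our main result is that the converse of (2) fails, and that no other algebraic condition can replace nefness.

\begin{thmx}\label{thmB}
For every $d\geqslant2$ there are a fibration $f\colon X\to\PP^1$, with $X$ rational of dimension $d$, a nef and $f$-ample $\bR$-line bundle $L$ with $L^d=0$, and an automorphism $\tau\in\operatorname{Aut}(\bC/\overline\bQ)$ with the following properties.
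\begin{enumerate}
\item The energy of $(X,L)$ is unbounded below.
\item The conjugate $(X^\tau,L^\tau)$ has a continuous semipositive metric, and its energy is bounded below.
\end{enumerate}
For $d\geqslant3$ there are also examples with $L^d>0$. In all cases $L$ has coefficients in $\bQ(\sqrt5)$.
\end{thmx}

The irrationality of $L$ is essential to our construction, and \emph{we neither prove nor disprove Conjecture~\ref{conj} as it is stated}. We obtain two constraints on it. The first says that a lower bound cannot be uniform, even on a fixed surface and for ample classes in a bounded set.

\begin{corx}\label{corC}
There are a fibred rational surface and ample $\bQ$-line bundles $L_n$ on it, represented by forms $\theta_n$ that converge smoothly, such that the limit class is $f$-ample, each $m(\theta_n)$ is finite, and $m(\theta_n)\to-\infty$.
\end{corx}

The second concerns families. By a \emph{family of polarized fibrations} we mean a smooth projective morphism $\cX\to S$ over a smooth irreducible variety, a morphism $f\colon\cX\to C$ inducing a fibration on each fibre $X_s$, and an $\bR$-line bundle $\cL$ whose restrictions $L_s$ are all $f$-ample.

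\begin{corx}\label{corD}
Assume Conjecture~\ref{conj}. In a family of polarized fibrations, suppose that $\cL$ is a $\bQ$-line bundle and that $L_s$ is nef for very general $s$. Then $\{s: L_s\text{ is not nef}\}$ is nowhere dense in $S(\bC)$ for the Euclidean topology.
\end{corx}

Let us describe the proof of Theorem~\ref{thmB}. The infimum of the energy is upper semicontinuous in families, and by Theorem~\ref{thmA}(2) it is $-\infty$ on the fibres where $L$ is not nef. In Example~\ref{ex:main} these fibres are dense in $\TT$, so Baire's theorem produces nef fibres with unbounded energy. On the other hand, $\ell$ is an expanding eigenvector of a Cremona transformation. Iterating this transformation gives a series of potentials that converges for almost every parameter.

That such eigenvectors violate the openness of nefness was discovered by Lesieutre \cite{Les}. The description of the Cremona action by points on a cubic is classical; see \cite{McM}. The series is a version with moving parameters of the usual construction of Green currents (cf.~\cite{Cantat}). Liouville parameters were used in a similar spirit in birational dynamics by Favre \cite{Favre}.

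\section{On energies in dimension \texorpdfstring{$d$}{d}}

\subsection{A technical lemma}

The functional $E_\theta$ need not be increasing on $\cH_\theta$. The next lemma replaces a fibrewise positive potential by a K\"ahler potential at almost no cost. We use the Monge--Amp\`ere equations by which Berman \cite{Berman} approximates envelopes.

\begin{lemma}\label{lem:kahler}
Suppose that $[\theta]$ is a K\"ahler class. For every $\varphi\in\cH_\theta$ and $\delta>0$ there is a smooth function $\psi$ with
\[
\theta_\psi>0,\qquad \psi\leqslant\varphi+\delta,\qquad E_\theta(\psi)\geqslant E_\theta(\varphi)-\delta.
\]
\end{lemma}

\begin{proof}
Choose $T>0$ with $\theta_\varphi+T\eta>0$, and then $M>0$ with $(\theta_\varphi+T\eta)^d\leqslant e^M\mu$. Fix $k>0$. For $0\leqslant t\leqslant T$ the class $[\theta+t\eta]$ is K\"ahler. By the theorem of Aubin and Yau \cite{Yau}, there is a unique smooth function $\psi_t$ with
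\[
\theta_{\psi_t}+t\eta>0,\qquad (\theta_{\psi_t}+t\eta)^d=e^{k(\psi_t-\varphi)}\mu.
\]
It depends smoothly on $t$ by the implicit function theorem. At a maximum point of $\psi_t-\varphi$ we have $0<\theta_{\psi_t}+t\eta\leqslant\theta_\varphi+T\eta$. Hence
\begin{equation}\label{eq:max}
\psi_t\leqslant\varphi+M/k.
\end{equation}

Consider the functional
\[
J_t(\psi)=E_{\theta+t\eta}(\psi)-\frac1k\int_Xe^{k(\psi-\varphi)}\mu .
\]
It is concave on the set where $\theta_\psi+t\eta>0$. Since $\psi_t$ is a critical point, it maximizes $J_t$ on this set.

The base is a curve, so $\eta^2=0$. Expanding gives
\[
E_{\theta+t\eta}(\psi)=E_\theta(\psi)+tF(\psi),\qquad
F(\psi)=\sum_{j=0}^{d-1}\int_X\psi\,\theta_\psi^j\wedge\theta^{d-1-j}\wedge\eta .
\]
Integration by parts yields
\[
F(\psi_t)-F(\varphi)=\sum_{j=0}^{d-1}\int_X(\psi_t-\varphi)\,
(\theta_{\psi_t}+t\eta)^j\wedge(\theta_\varphi+T\eta)^{d-1-j}\wedge\eta .
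\]
The measures on the right are nonnegative. By \eqref{eq:max}, the sum is at most $M'/k$, where $M'=dM\int_X\theta^{d-1}\wedge\eta$. As $\psi_t$ is critical, we obtain
\[
\frac{d}{dt}J_t(\psi_t)=F(\psi_t)\leqslant F(\varphi)+M'/k .
\]
We integrate from $0$ to $T$ and use
\[
J_T(\psi_T)\geqslant J_T(\varphi)=E_\theta(\varphi)+TF(\varphi)-1/k.
\]
This gives
\[
E_\theta(\psi_0)\geqslant J_0(\psi_0)\geqslant E_\theta(\varphi)-(1+TM')/k .
\]
The constants $T,M,M'$ do not depend on $k$, so we can take $\psi=\psi_0$ with $k$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

(1) Let $v$ be continuous with $\theta+dd^cv\geqslant0$, and fix a K\"ahler form $\omega$ on $X$. For $0<\epsilon\leqslant1$, Richberg's regularization theorem \cite{Rich} gives a smooth function $v_\epsilon$ with
\[
|v_\epsilon-v|\leqslant1,\qquad \theta+\epsilon\omega+dd^cv_\epsilon>0.
\]
Put $V_\epsilon=\int_X(\theta+\epsilon\omega)^d$. The numbers $E_{\theta+\epsilon\omega}(v_\epsilon)$ are bounded independently of $\epsilon$. To see this, write
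\[
\theta+\epsilon\omega=(\theta+(a+\epsilon)\omega)-a\omega
\]
with $a$ fixed and large. The uniformly bounded functions $v_\epsilon$ are then integrated against products of K\"ahler forms, whose masses are bounded intersection numbers.

Take $\varphi\in\cH_\theta$. We apply Lemma~\ref{lem:kahler} to the form $\theta+\epsilon\omega$ with $\delta=\epsilon$, and obtain a function $\psi$. It is $(\theta+\omega)$-plurisubharmonic. By the compactness of normalized $(\theta+\omega)$-plurisubharmonic functions in $L^1$,
\[
\sup_X\psi\leqslant\int_X\psi\,\mu+C_1\leqslant\int_X\varphi\,\mu+C_1+1,
\]
where $C_1$ depends only on $\theta,\omega,\mu$. Since $\psi\leqslant v_\epsilon+\sup\psi+\sup|v_\epsilon|$, monotonicity on K\"ahler potentials gives
\[
E_{\theta+\epsilon\omega}(\varphi)-\epsilon\leqslant E_{\theta+\epsilon\omega}(\psi)\leqslant V_\epsilon\int_X\varphi\,\mu+C_2 .
\]
Here $C_2$ is independent of $\epsilon$ and $\varphi$. Letting $\epsilon\to0$, we conclude that $\Psi_\theta(\varphi)\geqslant-(d+1)C_2$.

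\smallskip
(2) Suppose that $L\cdot\Gamma<0$ for some integral curve $\Gamma\subset X$. We deform to the normal cone of $\Gamma$, as in the slope stability of Ross and Thomas \cite{RT}.

Let $\cI$ be the ideal sheaf of $\Gamma$. Choose an ample Hermitian line bundle $B$, with positive curvature form $\omega_B$, such that $B\otimes\cI$ is generated by sections $s_1,\dots,s_r$. On $X\times\PP^1$ put
\[
\Phi(x,z)=\log\frac{\sum_i\|s_i(x)\|^2+|z|^2}{1+|z|^2}.
\]
This function is smooth outside $\Gamma\times\{0\}$. For $z\neq0$, the function $\Phi_z=\Phi(\cdot,z)$ satisfies $dd^c\Phi_z\geqslant-\omega_B$. The integrals $\int_X\Phi_z\,\mu$ stay bounded as $z\to0$.

After changing $\theta$, we may assume that $0\in\cH_\theta$. For small $c>0$ we then have $c\Phi_z\in\cH_\theta$ for all $z\ne0$. It suffices to show that $E_\theta(c\Phi_z)\to+\infty$ as $z\to0$.

Let $p\colon Y\to X\times\PP^1$ be a log resolution of $\cI+(z)$, and let $\cO_Y(-G)$ be the pullback of this ideal. The function $p^*\Phi$ is the logarithm of the squared norm of the canonical section of $\cO_Y(G)$, for a smooth metric. Thus $dd^cp^*\Phi$ extends from $Y\setminus G$ to a smooth form representing $-G$.

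Write $E_\theta(c\Phi_z)=e(\log|z|^2)$. On $\PP^1\setminus\{0\}$ we have the usual fibre integration formula
\[
dd^c_z\,E_\theta(c\Phi_z)=\frac1{d+1}\int_X(\theta+c\,dd^c\Phi)^{d+1}.
\]
The function $E_\theta(c\Phi_z)$ is smooth at $z=\infty$, so $e'(+\infty)=0$. Stokes' theorem therefore gives
\begin{equation}\label{eq:slope}
-\lim_{s\to-\infty}e'(s)=\frac1{d+1}(L-cG)^{d+1},
\end{equation}
where $L$ is pulled back to $Y$.

We have $L^{d+1}=0$. For $j\geqslant2$, the class $L^j$ vanishes on $G$, because $G$ maps to a curve. At its generic point, the subscheme defined by $\cI+(z)$ is smooth of codimension $d$, so $p_*\big((-G)^d\big)=-[\Gamma\times\{0\}]$. Consequently
\[
(L-cG)^{d+1}=-(d+1)(L\cdot\Gamma)\,c^d+O(c^{d+1}),
\]
which is positive for small $c$. By \eqref{eq:slope}, $e(s)\to+\infty$ as $s\to-\infty$. \qed

\subsection{Energies in families}

\begin{lemma}\label{lem:baire}
In a family of polarized fibrations, let $\Sigma\subset S(\bC)$ be locally closed for the Euclidean topology. Suppose that the points $s\in\Sigma$ at which $L_s$ is not nef are dense in $\Sigma$. Then there is a dense $G_\delta$ subset of $\Sigma$ on which the energy of $L_s$ is unbounded below, for every choice of $\mu$.
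\end{lemma}

\begin{proof}
Choose a smooth form representing $c_1(\cL)$, with restrictions $\theta_s$. Choose also smooth positive volume forms $\mu_s$ that vary smoothly with $s$. Let $U_N$ be the set of $s\in S(\bC)$ for which there is a function $\varphi\in\cH_{\theta_s}$ with
\begin{equation}\label{eq:open}
E_{\theta_s}(\varphi)>N\Big(1+\int_{X_s}|\varphi|\,\mu_s\Big).
\end{equation}

The set $U_N$ is open. Indeed, extend $\varphi$ smoothly to the total space. Both the positivity of $\theta_s+dd^c\varphi+t\eta$ and the inequality \eqref{eq:open} persist on nearby fibres.

If $L_s$ is not nef, then $s\in U_N$ for every $N$. This is because the functions $c\Phi_z$ in the proof of Theorem~\ref{thmA}(2) are bounded in $L^1$, while $E_\theta(c\Phi_z)\to+\infty$. Changing the reference form affects neither property.

By Baire's theorem, $\Sigma\cap\bigcap_NU_N$ is a dense $G_\delta$ subset of $\Sigma$. At a point of this set, every smooth volume form is bounded by a multiple of $\mu_s$. Letting $N\to\infty$ in \eqref{eq:open} shows that $m(\theta_s)=-\infty$.
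\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
Suppose that the non-nef locus is dense in a nonempty Euclidean open set $\Sigma$. The set given by Lemma~\ref{lem:baire} is residual in $\Sigma$, and so is the set of very general points. A point in their intersection contradicts Conjecture~\ref{conj}.
\end{proof}

\section{On ten points of a nodal cubic}

\subsection{The family and its symmetries}

Let $\Lambda=\bigoplus_{i=0}^{10}\bZ e_i$, with the diagonal form given by $e_0^2=1$ and $e_i^2=-1$ for $i\geqslant1$. Put $\kappa=-3e_0+e_1+\dots+e_{10}$. We view $\chi=(u,t_1,\dots,t_{10})$ as the character of $\Lambda$ with $\chi(e_0)=u$ and $\chi(e_i)=t_i$.

Three distinct smooth points of the cubic $\gamma_u$ are collinear exactly when the product of their parameters is $u$. Let $S\subset\operatorname{Hom}(\Lambda,\bC^*)$ be the Zariski open set on which the points $p_i$ are distinct and no three are collinear. The surfaces $X_\chi$ form a smooth projective family $\cX\to S$. Each $v\in\Lambda$ defines a line bundle $\cL_v$ on $\cX$, and $\cL_\kappa$ restricts to the canonical bundle of every fibre.

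Set
\[
\alpha=e_0-e_1-e_2-e_3,\qquad
\beta=5e_0-e_2-e_3-e_4-2(e_5+\dots+e_{10}).
\]
Then
\[
\alpha^2=\beta^2=-2,\qquad \alpha\cdot\beta=3,\qquad \alpha\cdot\kappa=\beta\cdot\kappa=0.
\]
The class of Example~\ref{ex:main} is $\ell=\alpha+\rho\beta$. We also put $\ell'=\rho\alpha+\beta$. Since $\rho^2-3\rho+1=0$, we have
\begin{equation}\label{eq:numbers}
\ell^2=\ell'^2=0,\qquad \ell\cdot\ell'>0,\qquad \beta\cdot\ell=-\sqrt5,\qquad \beta\cdot\ell'=\sqrt5\,\rho .
\end{equation}

The components of the singular fibres of $f\colon X_\chi\to\PP^1$ have classes $e_j$ and $e_0-e_1-e_j$, for $j\geqslant2$. The class $\ell$ has positive degree on each of them. Hence $(\cX,\cL_\ell)$ is a family of polarized fibrations.

For a vector $r$ with $r^2=-2$, write $s_r(v)=v+(v\cdot r)r$. Let $W$ be the group generated by $s_\alpha$ and the permutations of $e_1,\dots,e_{10}$. We record classes by their degree and their nonzero multiplicities. Applying quadratic transformations at three points of largest multiplicity gives
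\[
(5;2^6,1^3)\longmapsto(4;2^3,1^6)\longmapsto(2;1^6)\longmapsto(1;1^3).
\]
So $\beta\in W\alpha$, and therefore $g\coloneqq s_\beta s_\alpha$ lies in $W$.

One computes $s_\alpha\ell=\rho\ell'$ and $s_\beta\ell'=\rho\ell$. With $\lambda=\rho^2>1$, it follows that
\[
g\ell=\lambda\ell,\qquad g\ell'=\lambda^{-1}\ell'.
\]
Moreover, $g$ is the identity on the orthogonal complement of $\ell$ and $\ell'$. In particular,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\lambda^{-n}g^nv=\frac{v\cdot\ell'}{\ell\cdot\ell'}\,\ell\qquad(v\in\Lambda_\bR).
\end{equation}

For $w\in W$ we write $\chi w$ for $\chi\circ w$. The following fact is standard (cf.~\cite{McM}). We prove it in our coordinates.

\begin{lemma}\label{lem:cremona}
Let $w\in W$. Over a dense Zariski open subset of $S$, there is an algebraic family of isomorphisms $\sigma_\chi\colon X_\chi\to X_{\chi w}$, together with algebraic isomorphisms $\sigma^*\cL_v\simeq\cL_{wv}$ for $v\in\Lambda$.
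\end{lemma}

\begin{proof}
The statement is stable under composition and is clear for permutations, so we take $w=s_\alpha$.

Restriction by $\gamma_u$ identifies quadratic forms on $\PP^2$ with the polynomials $\sum_{i=0}^6a_iz^i$ satisfying $a_0=u^2a_6$. Put
\[
D(z)=(z-t_1)(z-t_2)(z-t_3),\qquad u'=\frac{u^2}{t_1t_2t_3}.
\]
The conics through $p_1,p_2,p_3$ then have the basis
\[
zD(z),\qquad z^2D(z),\qquad (z^3-u')D(z).
\]
The corresponding quadratic transformation sends $\gamma_u(z)$ to $\gamma_{u'}(z)$. For $\{i,j,k\}=\{1,2,3\}$, the line $p_jp_k$ meets the cubic again at the parameter $u/(t_jt_k)$. So this line is contracted to $\gamma_{u'}(u/(t_jt_k))$.

For general $\chi$, the transformation therefore identifies $X_\chi$ with the surface whose parameters are
\[
\Big(u',\frac u{t_2t_3},\frac u{t_1t_3},\frac u{t_1t_2},t_4,\dots,t_{10}\Big)=\chi s_\alpha .
\]
Its pullback action on classes is $s_\alpha$. Thus $\sigma^*\cL_{e_i}$ and $\cL_{we_i}$ are isomorphic on each fibre, and hence isomorphic after shrinking the base.
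\end{proof}

\subsection{A dense set of non-nef fibres}

Recall that $\TT$ is the compact group of unitary characters of $\Lambda$.

\begin{lemma}\label{lem:dense}
The parameters $\chi\in S\cap\TT$ for which $\ell$ is not nef on $X_\chi$ are dense in $\TT$.
\end{lemma}

\begin{proof}
Put $\beta_n=g^n\beta$. Then $\beta_n^2=-2$ and $\beta_n\cdot\kappa=0$. By \eqref{eq:numbers} and \eqref{eq:limit},
\[
\beta_n\cdot\ell=-\sqrt5\,\lambda^{-n}<0,\qquad d_n\coloneqq\beta_n\cdot e_0\longrightarrow+\infty .
\]
Starting from any $\chi\in\TT$, we can arrange that $\chi(\beta_n)=1$ by changing the argument of $u$ by at most $\pi/d_n$. The set $S\cap\TT$ is open and dense in $\TT$. It is therefore enough to show that $\beta_n$ is effective on $X=X_\chi$ whenever $\chi\in S$, $d_n>0$ and $\chi(\beta_n)=1$.

Let $M$ be the line bundle of class $\beta_n$, and let $Q\in|-K_X|$ be the strict transform of the cubic. A divisor $\sum n_i[\gamma_u(z_i)]$ of degree zero, supported on the smooth locus of $Q$, is principal exactly when $\prod z_i^{n_i}=1$. Hence $M|_Q\simeq\cO_Q$, and we have an exact sequence
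\[
0\longrightarrow M\otimes K_X\longrightarrow M\longrightarrow\cO_Q\longrightarrow0 .
\]
Since $d_n>0$, Serre duality gives $H^2(M\otimes K_X)=H^2(M)=0$. It follows that $h^1(M)\geqslant h^1(\cO_Q)=1$. By Riemann--Roch,
\[
h^0(M)-h^1(M)=1+\tfrac12(\beta_n^2-\beta_n\cdot\kappa)=0.
\]
So $h^0(M)\geqslant1$.
\end{proof}

\subsection{Semipositive metrics on almost every fibre}

\begin{lemma}\label{lem:green}
For Haar almost every $\chi\in\TT$, the class $\ell$ on $X_\chi$ has a continuous semipositive metric.
\end{lemma}

\begin{proof}
Give $\cL_{e_0}$ the pullback of the Fubini--Study metric. For $i\geqslant1$, give $\cL_{e_i}$ the smooth metric for which the canonical section has squared norm
\[
\frac{|x\wedge p_i|^2}{|x|^2|p_i|^2}\qquad\text{at }x\in\PP^2.
\]
These metrics are semialgebraic on $\cX$. Their curvatures define forms $\omega_{v,\chi}$ on $X_\chi$ that are linear in $v\in\Lambda_\bR$, with $\omega_{e_0,\chi}\geqslant0$.

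Apply Lemma~\ref{lem:cremona} with $w=g$. Choose a nonzero Laurent polynomial $P$ such that $\{P\neq0\}$ is contained in the open set of that lemma. Comparing metrics, we get
\begin{equation}\label{eq:cocycle}
\sigma_\chi^*\,\omega_{v,\chi g}=\omega_{gv,\chi}+dd^c\phi_{v,\chi}\qquad(P(\chi)\neq0),
\end{equation}
where $\phi_{v,\chi}$ is smooth and linear in $v$. For each $i$, the function $\exp\phi_{e_i,\chi}(x)$ is positive, continuous and semialgebraic in $(\chi,x)$. Hence
\[
N(\chi)\coloneqq\max_i\ \max_{x\in X_\chi}\ \exp|\phi_{e_i,\chi}(x)|\geqslant1
\]
is a continuous semialgebraic function on $\{P\ne0\}$.

By the \L{}ojasiewicz inequality \cite[\S2.6]{BCR}, there is an integer $k$ such that $|P|^kN$ is bounded on $\TT\cap\{P\neq0\}$. Since $\log|P|$ is integrable on $\TT$, so is $\log N$. The map $\chi\mapsto\chi g$ is an automorphism of $\TT$, so it preserves Haar measure. By monotone convergence, almost every $\chi\in\TT$ satisfies
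\begin{equation}\label{eq:sum}
P(\chi g^j)\neq0\ \text{ for all }j\geqslant0,\qquad
\sum_{j\geqslant0}\lambda^{-j}\log N(\chi g^j)<\infty .
\end{equation}

Fix such a $\chi$. Let $\sigma_j\colon X_\chi\to X_{\chi g^j}$ be the composite of $j$ of the isomorphisms above. Iterating \eqref{eq:cocycle} gives
\begin{equation}\label{eq:iterate}
0\leqslant\lambda^{-n}\sigma_n^*\,\omega_{e_0,\chi g^n}
=\omega_{\lambda^{-n}g^ne_0,\chi}
+dd^c\sum_{j=0}^{n-1}\phi_{\lambda^{-n}g^{n-1-j}e_0,\,\chi g^j}\circ\sigma_j .
\end{equation}
By \eqref{eq:limit}, we have $\lambda^{-n}g^ne_0\to c\ell$, where $c=(\rho+5)/(\ell\cdot\ell')>0$.

The $j$-th term of the sum in \eqref{eq:iterate} is therefore bounded by $C\lambda^{-j}\log N(\chi g^j)$, with $C$ independent of $n$ and $j$. As $n\to\infty$, this term converges uniformly to $c\lambda^{-j-1}\phi_{\ell,\chi g^j}\circ\sigma_j$. By \eqref{eq:sum}, the whole sum converges uniformly to $c\phi$, where
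\[
\phi=\sum_{j\geqslant0}\lambda^{-j-1}\phi_{\ell,\chi g^j}\circ\sigma_j
\]
is continuous. Passing to the limit in \eqref{eq:iterate} gives $\omega_{\ell,\chi}+dd^c\phi\geqslant0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

We first extend $(X_\chi,\ell)$ to a family $(Y_\chi,L_\chi)$ of dimension $d$.

For the examples with $L^d=0$, take $Y_\chi=X_\chi\times\PP^{d-2}$. Let $L_\chi$ be the sum of the pullbacks of $\ell$ and $\cO(1)$. Then $L_\chi^d=\binom d2\ell^2=0$.

For the examples with $L^d>0$, let $\pi\colon Z_\chi=\PP(\cO\oplus\cL_{e_0})\to X_\chi$ be the bundle of rank one quotients, with tautological class $\xi$. This class is globally generated and $\pi$-ample. It is trivial on one section of $\pi$, and $\xi^3=e_0^2=1$. Take $Y_\chi=Z_\chi\times\PP^{d-3}$, and let $L_\chi$ be the sum of the pullbacks of $\pi^*\ell+\xi$ and $\cO(1)$. When $\ell$ is nef we have $(\pi^*\ell+\xi)^3\geqslant1$, and so $L_\chi^d>0$.

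In both cases we obtain a family of polarized fibrations over $S$. The varieties, the fibrations and the line bundles that make up $L_\chi$ are defined over $\bQ$. The class $L_\chi$ is nef if and only if $\ell$ is nef on $X_\chi$. If $\ell$ has a continuous semipositive metric, then so does $L_\chi$.

Let $\TT^{\rm gen}\subset\TT$ be the set of characters whose eleven coordinates are algebraically independent over $\overline\bQ$. The zero set in $\TT$ of a nonzero Laurent polynomial is closed, nowhere dense and of measure zero. So $\TT^{\rm gen}$ is residual and has full measure. It is contained in $S$.

By Lemmas~\ref{lem:baire} and~\ref{lem:dense}, applied with $\Sigma=S\cap\TT$, there is $\chi_1\in\TT^{\rm gen}$ for which the energy of $L_{\chi_1}$ is unbounded below. By Lemma~\ref{lem:green}, there is $\chi_2\in\TT^{\rm gen}$ for which $L_{\chi_2}$ has a continuous semipositive metric. Then $L_{\chi_2}$ is nef, and its energy is bounded below by Theorem~\ref{thmA}(1).

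Both parameters have algebraically independent coordinates, so some $\tau\in\operatorname{Aut}(\bC/\overline\bQ)$ sends $\chi_1$ to $\chi_2$. Put $(X,L)=(Y_{\chi_1},L_{\chi_1})$. Then $(X^\tau,L^\tau)=(Y_{\chi_2},L_{\chi_2})$. Conjugation preserves curves and their intersection numbers with line bundles, so $L$ is nef. \qed

\subsection{Proof of Corollary~\ref{corC}}

Take the surface $(X,L)$ of Theorem~\ref{thmB}. Since $L$ is nef, it is a limit of ample rational classes $L_n$. Choose representing forms linearly on $N^1(X)_\bR$, so that $\theta_n\to\theta$ smoothly. Each $m(\theta_n)$ is finite by Theorem~\ref{thmA}(1).

A given $\varphi\in\cH_\theta$ belongs to $\cH_{\theta_n}$ for all large $n$, and $\Psi_{\theta_n}(\varphi)\to\Psi_\theta(\varphi)$. Hence
\[
\limsup_{n\to\infty}m(\theta_n)\leqslant m(\theta)=-\infty ,
\]
as required. \qed

\end{document}
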